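\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,booktabs,enumerate}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\ord}{ord}
\newcommand{\m}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\title[Inseparable coverings of RDPs: a direct proof]
{A direct proof of the classification of purely inseparable coverings of rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Matsumoto's classification of the purely inseparable morphisms of degree $p$ between rational double points.
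An identity of $2$-forms and a multiplicity count take the place of partial resolutions and of earlier classifications of derivations.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, every rational double point (RDP) is the quotient of a smooth germ by a finite group.
This fails in characteristic $p$, where the smooth coverings found by Artin \cite{Art77} are often inseparable.
Matsumoto \cite[Theorem 1.1]{Mat22} determined all purely inseparable morphisms of degree $p$ between RDPs.
His list refines Artin's result, and is used in \cite{LMM21} to show that some RDPs are not quotient singularities.

The proof in \cite{Mat22} draws on three other papers.
It uses the classifications of fixed-point-free derivations and of symplectic $\mu_p$-actions on RDPs \cite{Mat23a}, equivariant partial resolutions and the list of RDP quotients of smooth points \cite{Mat23b}, and the behaviour of coindices under partial resolution \cite{Mat23c}.
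Quotients of smooth surfaces have since been studied through discrepancies of foliations \cite{Pos23,Hir26}, but we know of no second proof of the theorem.

The proof given here uses none of these results.
Besides basic commutative algebra, it needs only the classical facts on equations of RDPs stated in Section \ref{subsec:rdp}.

\bigskip

Fix an algebraically closed field $k$ of characteristic $p>0$.
Let $(B,\m)\supset(B',\m')$ be a finite extension of complete local $k$-algebras of dimension $2$, each smooth or an RDP, whose fraction fields form a purely inseparable extension $K/K'$ of degree $p$.
Write $\pi\colon\Spec B\to\Spec B'$.
The ring $B^{(p)}$ of $p$-th powers lies in $B'$, and $B'\supset B^{(p)}$ is an extension of the same kind, called the \emph{dual}.
Dualizing twice gives the Frobenius image of $B\supset B'$, so every statement below has a dual version.

Let $D$ be a nonzero derivation of $K$ over $K'$.
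It is unique up to $K^*$.
Its divisor is $(D)=\sum_\fp \min_{t\in B}v_\fp(D(t))\cdot\fp$, where $\fp$ runs over the primes of height one.
If $(D)$ is principal, we scale $D$ so that $(D)=0$.
Then $D(B)\subset B$, and $D$ is unique up to $B^*$.
There are three mutually exclusive cases:
\begin{enumerate}[(a)]
\item $(D)=0$ and $D(B)\not\subset\m$, so $D$ has no fixed point;
\item $(D)=0$ and $D(B)\subset\m$, so $D$ fixes exactly the closed point;
\item $(D)$ is not principal.
\end{enumerate}
Let $l$ be the order of $[(D)]$ in $\Cl(B)$.
For the dual extension we write $D'$, $l'$, (a$'$), (b$'$), (c$'$).

\begin{thm}[Matsumoto]\label{thm:main}
We have $l=l'$ and $l\mid p-1$.
Hence \textup{(c)} is equivalent to \textup{(c$'$)}, and the five possible cases are as follows.
\begin{enumerate}
\item Under \textup{(a)} and \textup{(a$'$)}, we have $B=k[[x,y]]$ and $B'=k[[x,y^p]]$ for suitable $x,y$.

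\item Under \textup{(a)} and \textup{(b$'$)}, we have $B=k[[x,y,z]]/(F)$, $B'=k[[x,y,z^p]]/(F)$ and $D(x)=D(y)=0$, with $F$ in Table \ref{tab:free}.

\item Under \textup{(b)} and \textup{(a$'$)}, there is $F=\Phi(x,y,z^p)$ in Table \ref{tab:free} such that
\[
B=k[[x,y,z]]/(\Phi(x,y,z)),\qquad B'=k[[x^p,y^p,z]]/(F(x^p,y^p,z)).
\]
Up to a unit, $(D(x),D(y),D(z))=(\Phi_y,-\Phi_x,0)$.
When $B$ is smooth, it equals $k[[x,y]]$.

\item Under \textup{(b)} and \textup{(b$'$)}, the types of $B$ and $B'$ form a row of Table \ref{tab:fixed}, and
\begin{align*}
B&=k[[x,y,z,w]]/(x^p-P(y^p,z,w),\ w-Q(z,y,x)),\\
B'&=k[[w,z,y^p,x^p]]/(w^p-Q(z,y,x)^p,\ x^p-P(y^p,z,w)),
\end{align*}
where $P,Q$ agree with that row up to terms of high degree.
Up to a unit, $(D(x),D(y),D(z))=(-Q_y,Q_x,0)$.

\item Under \textup{(c)} and \textup{(c$'$)}, we have
\[
B=k[[x,y,z]]/(x^l-fg),\qquad B'=k[[w,z,y^p]]/(w^l-fg^p),
\]
where $w=xg^{(p-1)/l}$ and $D(z)=0$, with $l,f,g$ and the types as in Table \ref{tab:nonCartier}.
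\end{enumerate}
In particular, smoothness of $B'$ implies \textup{(a)}, and smoothness of $B$ implies \textup{(a$'$)}.
\end{thm}

\begin{conv}
Types are named as in \cite{Mat22}.
Thus $A_0$ is a smooth point, $D_3=A_3$, and Artin's $D_{2j+1}^r$ in characteristic $2$ is written $D_{2j+1}^{r+1/2}$.
We put $(r)^+=\max\{r,0\}$ and $Y=y^p$.
\end{conv}

\begin{conv}
We prove (4) with the following precise meaning of ``terms of high degree''.
In the eight rows where both types are $E$, the series $P$ and $Q$ may contain further monomials of degree at least $3$.
In the other rows, each listed monomial may be multiplied by a series with constant term $1$.
In the two rows involving $n$, these series depend only on the variable that carries the exponent $n$.
\end{conv}

The new steps are in Section \ref{subsec:reduction}.
The ring $B$ is free of rank at most $2p$ over a power series ring contained in $B'$.
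Combined with Euler's formula, this shows that case (4) occurs only for $p\le3$.
For $p\le 3$ the same bound produces $x,y,z,w$ before any case distinction is made.
What remains is to normalize $P$ and $Q$, and to treat case (5), which reduces to a question on plane curves.

Several ideas are Matsumoto's: the use of duality, the presentation by $P$ and $Q$ together with its linear form in characteristic $2$, and the cyclic covering with its faithful character in Section \ref{subsec:nonCartier} all come from \cite{Mat22}.
Lemma \ref{lem:form} is an explicit version of \cite[Proposition 2.14]{Mat23b} and \cite[Section 2.3]{Mat22}.
Part (1) is due to Rudakov--Shafarevich \cite{RS76} and Ganong \cite{Gan82}, and Table \ref{tab:free} first appeared in \cite{Mat23a}.
All of these are proved again below.

Section \ref{sec:prelim} contains the preliminaries and Section \ref{sec:proof} the proof.

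\begin{table}[ht]
\caption{Cases (2) and (3). Here $m\ge1$ in the first row and $m\ge2$ elsewhere. The last column refers to case (3).}\label{tab:free}
\begin{tabular}{lllll}
\toprule
$p$ & $F=\Phi(x,y,z^p)$ & type of $F$ & type of $\Phi$ & $D(x),D(y)$\\
\midrule
any & $xy+z^{pm}$ & $A_{pm-1}$ & $A_{m-1}$ & $x,\ -y$\\
\midrule
$5$ & $z^5+x^2+y^3$ & $E_8^0$ & $A_0$ & $y^2,\ x$\\
\midrule
$3$ & $z^3+x^2+y^4$ & $E_6^0$ & $A_0$ & $y^3,\ x$\\
$3$ & $x^2+y^3+yz^3$ & $E_7^0$ & $A_1$ & $z,\ x$\\
$3$ & $z^3+x^2+y^5$ & $E_8^0$ & $A_0$ & $y^4,\ -x$\\
\midrule
$2$ & $z^2+x^2y+xy^m$ & $D_{2m}^0$ & $A_0$ & $x^2+mxy^{m-1},\ y^m$\\
$2$ & $x^2+yz^2+xy^m$ & $D_{2m+1}^{1/2}$ & $A_1$ & $z+mxy^{m-1},\ y^m$\\
$2$ & $x^2+xz^2+y^3$ & $E_6^0$ & $A_2$ & $y^2,\ z$\\
$2$ & $z^2+x^3+xy^3$ & $E_7^0$ & $A_0$ & $xy^2,\ x^2+y^3$\\
$2$ & $z^2+x^3+y^5$ & $E_8^0$ & $A_0$ & $y^4,\ x^2$\\
\bottomrule
\end{tabular}
\end{table}

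\begin{table}[ht]
\caption{Case (4), with $m,m'\ge1$ and $n\ge2$.}\label{tab:fixed}
\begin{tabular}{lllll}
\toprule
$p$ & $B$ & $B'$ & $P(Y,z,w)$ & $Q(z,y,x)$\\
\midrule
$3$ & $E_6^1$ & $E_6^1$ & $z^2+zw$ & $y^2+yx$\\
$3$ & $E_8^1$ & $E_6^0$ & $z^2+Yw$ & $y^2+yx$\\
$3$ & $E_6^0$ & $E_8^1$ & $z^2+zw$ & $y^2+zx$\\
$3$ & $E_8^0$ & $E_8^0$ & $z^2+Yw$ & $y^2+zx$\\
\midrule
$2$ & $E_7^3$ & $E_7^3$ & $z^3+zw$ & $y^3+yx$\\
$2$ & $E_8^3$ & $E_7^2$ & $z^3+Yw$ & $y^3+yx$\\
$2$ & $E_7^2$ & $E_8^3$ & $z^3+zw$ & $y^3+zx$\\
$2$ & $E_8^2$ & $E_8^2$ & $z^3+Yw$ & $y^3+zx$\\
\midrule
$2$ & $D_{2m'+2}^{(2-m)^+}$ & $D_{2m+2}^{(2-m')^+}$ & $Yz+z^{m'}w$ & $zy+y^mx$\\
$2$ & $D_{2m+3}^{1/2}$ & $E_7^{(3-m)^+}$ & $Yz+z^mw$ & $y^3+zx$\\
$2$ & $E_7^{(3-m)^+}$ & $D_{2m+3}^{1/2}$ & $z^3+Yw$ & $zy+y^mx$\\
$2$ & $D_{n+2m}^{n/2}$ & $D_{2n}^{(n-m)^+}$ & $Yz+z^n+z^mw$ & $yx$\\
$2$ & $D_{2n}^{(n-m)^+}$ & $D_{n+2m}^{n/2}$ & $zw$ & $zy+y^n+y^mx$\\
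\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Case (5), with $m\ge1$.}\label{tab:nonCartier}
\begin{tabular}{llllll}
\toprule
$p$ & $l$ & $B$ & $B'$ & $f$ & $g$\\
\midrule
$\equiv1\bmod l$ & $\ge2$ & $A_{l-1}$ & $A_{l-1}$ & $z$ & $y$\\
odd & $2$ & $D_{m+2}$ & $D_{mp+2}$ & $z$ & $y^2+z^m$\\
odd & $2$ & $D_{mp+2}$ & $D_{m+2}$ & $z^2+y^{mp}$ & $y$\\
$3$ & $2$ & $E_7^1$ & $E_7^1$ & $y^3+z^2$ & $y^2+z$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries on RDPs and derivations}\label{sec:prelim}

\subsection{Equations of RDPs}\label{subsec:rdp}

A series \emph{has} a monomial if that monomial occurs in it with nonzero coefficient.
It has \emph{initial form} $F_0$ if, for positive weights making $F_0$ homogeneous, its remaining terms have larger weight.
We quote three facts on RDPs and the Morse lemma with a parameter.

\begin{enumerate}[(R1)]
\item The canonical surface germs are the smooth points and the RDPs.
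An RDP is an isolated singularity $k[[x,y,z]]/(F)$ with $\ord F=2$.
As on any normal hypersurface, the residue form $dy\wedge dz/F_x$ has divisor $0$, the variables being ordered so that $F_x\ne0$ on the surface.

\item (\cite[Section 24]{Lip69}; see also \cite{GK90}.)
Let $F$ define an RDP and have quadratic part $x^2$.
Let $C(y,z)$ be the cubic part of $F(0,y,z)$.
Then $C\ne0$, and $F$ has a monomial of weight $<1$ when $x,y,z$ have weights $\frac12,\frac13,\frac16$.
If $C$ is not a cube, the type is $D$.
If $F$ has initial form $x^2+y^3+M$ with $M=xz^2$, $yz^3$, $z^5$, the type is $E_6$, $E_7$, $E_8$ respectively.

\item (\cite[Section 3]{Art77}.)
The polynomials $F$ of Table \ref{tab:free} have the stated types.
For $p=2$ the RDPs of type $D$ are
\[
D_{2j}^r\colon x^2+y^2z+yz^j+xyz^{j-r},\qquad
D_{2j+1}^{r+1/2}\colon x^2+y^2z+xz^j+xyz^{j-r},
\]
where $j\ge2$, $0\le r<j$, and the last term is dropped if $r=0$.
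In type $E$ the coindex is determined by $\tau=\dim_k k[[x,y,z]]/(F,F_x,F_y,F_z)$:
\begin{align*}
p=2:&\quad \tau(E_7^r)=14-2r,\quad \tau(E_8^r)=16-2r;\\
p=3:&\quad \tau(E_6^r)=\tau(E_7^r)=9-2r,\quad \tau(E_8^r)=12-2r.
\end{align*}

\item Let $H\in k[[x,y,t]]$, and suppose that the lowest homogeneous part of $H(x,y,0)$ is a product of two independent linear forms.
Then, in any characteristic, $H=x_1y_1+r(t)$ for some coordinates $x_1,y_1,t$.
\end{enumerate}

Setting $x=0$ in the equations of (R3) gives the following, since the lines in question do not depend on the coordinates.
\begin{enumerate}[(R1)]
\setcounter{enumi}{4}
\item If, in (R2), $p=2$ and $C$ is not a cube, then each line in $\{x=C=0\}$ is tangent to a smooth curve on the RDP.
\end{enumerate}

\begin{lem}\label{lem:rescale}
Let $A$ be $k$ or a power series ring over $k$.
Let $M_1,\dots,M_r$ be Laurent monomials in $n$ variables whose exponent vectors are linearly independent modulo $p$.
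Then $(M_1,\dots,M_r)\colon(A^*)^n\to(A^*)^r$ is surjective.
\end{lem}
\begin{proof}
The exponent matrix has an $r\times r$ minor $d$ prime to $p$.
The image contains all $d$-th powers, and every unit of $A$ is a $d$-th power.
\end{proof}

Consider an equation $\sum_{i=0}^r\alpha_iN_i$ with units $\alpha_i$ and monomials $N_i$.
If the lemma applies to the $N_i/N_0$, we can make all $\alpha_i$ equal to $1$ by multiplying the equation and the variables by units.
We call this \emph{rescaling}.
It applies to the equations of type $D$ in (R3) and to each $F$ in Table \ref{tab:free}.
The lemma also applies to the four monomials of $P/x^p$ and $Q/w$ in each row of Table \ref{tab:fixed}.
It is therefore enough to obtain these tables up to nonzero constant coefficients, and we suppress such constants.

\subsection{Derivations and $2$-forms}

\begin{lem}\label{lem:basis}
Let $\fp$ be a prime of $B$ and put $B'_\fp=B_\fp\cap K'$.
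Let $t\in B$ satisfy $D(t)\neq0$ and $D(B)\subset D(t)B_\fp$.
Then $B_\fp=\bigoplus_{i<p}B'_\fp t^i$.
In particular, \textup{(a)} holds if and only if $B=B'[t]$ for some $t$.
\end{lem}
\begin{proof}
The derivation $D/D(t)$ is $d/dt$ on $K=\bigoplus_{i<p}K't^i$, and it preserves $B_\fp$.
If $\sum_{i\le j}c_it^i\in B_\fp$ with $c_i\in K'$ and $j<p$, differentiating $j$ times gives $c_j\in B_\fp$.
Now use induction on $j$.
For the converse in the last assertion, note that $d/dt$ preserves $B'[t]$.
\end{proof}

\begin{lem}\label{lem:form}
There is a rational $2$-form $\omega$ on $\Spec B$ such that
\begin{equation}\label{eq:form}
du\wedge dt=D'(u)\,D(t)\,\omega\qquad(u\in K',\ t\in K),
\end{equation}
and $\divisor\omega=-(D)-\pi^*(D')$.
Moreover $l=l'$ and $l\mid p-1$.
\end{lem}
\begin{proof}
Any $u_0\in K'\setminus K^{(p)}$ and $t_0\in K\setminus K'$ form a $p$-basis of $K$, and $D=D(t_0)\,\partial/\partial t_0$, $D'=D'(u_0)\,\partial/\partial u_0$.
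Hence $\omega=du_0\wedge dt_0/(D'(u_0)D(t_0))$ satisfies \eqref{eq:form}.

Given $\fp$ of height one, choose $t\in B$ and $u\in B'$ minimizing the valuations of $D(t)$ and $D'(u)$.
By Lemma \ref{lem:basis} and its dual, $u,t$ form a $p$-basis of $B_\fp$.
So $du\wedge dt$ has no zero or pole at $\fp$, and \eqref{eq:form} gives $\divisor\omega$.

By (R1) it follows that $[(D)]=-\pi^*[(D')]$.
Substitute the dual relation into this one.
Since pullback by Frobenius multiplies classes by $p$, we get $[(D)]=p[(D)]$.
The two relations also give $l\mid l'$ and $l'\mid l$.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

After the two estimates of Section \ref{subsec:reduction}, we treat the following cases.
\begin{itemize}
\item (a) or (a$'$) holds, giving parts (1)--(3) (Section \ref{subsec:free}).
\item (b) and (b$'$) hold, giving part (4) (Sections \ref{subsec:E} and \ref{subsec:D}).
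\item (c) and (c$'$) hold, giving part (5) (Section \ref{subsec:nonCartier}).
\end{itemize}
The last sentence of Theorem \ref{thm:main} then follows from the tables.

\subsection{Reduction by multiplicities}\label{subsec:reduction}

Let $e,e'\in\{1,2\}$ be the multiplicities of $B$ and $B'$.
By Weierstrass preparation, $B'$ has rank $e'$ over a subring $k[[u_1,u_2]]$.
As $B$ is Cohen--Macaulay,
\begin{equation}\label{eq:rank}
B\text{ is free of rank }pe'\text{ over }k[[u_1,u_2]],\qquad u_1,u_2\in\m'.
\end{equation}

\begin{prop}\label{prop:small}
If \textup{(b)} and \textup{(b$'$)} hold, then $p\le3$.
\end{prop}
\begin{proof}
Let $p$ be odd.
If $e=2$, write $B=R\oplus Rz$ with $R=k[[x,y]]$ and $z^2=f\in R$.
By (R2), $\ord f$ is $2$ or $3$.
Put
\[
\nu(r+sz)=\min\{\ord r,\ \ord s+\tfrac12\ord f\}\qquad(r,s\in R).
\]
If $e=1$, write $B=k[[x,y]]$, and put $z=1$ and $\nu=\ord$.
In both cases $\nu$ defines a multiplicative filtration indexed by $\frac1e\mathbb Z$.
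We have $\nu\ge1$ on $\m$, and $\nu(zu)=\nu(z)+\nu(u)<2+\nu(u)$ for $u\neq0$.

The form $\omega$ has divisor $0$.
Multiplying $D$ by a unit, we may assume $\omega=dx\wedge dy/z$.
Extend $\theta=x\,\partial/\partial x+y\,\partial/\partial y$ to $K$.
Taking $t=x$ and $t=y$ in \eqref{eq:form} gives
\[
z\,\theta(u)=D'(u)\,\bigl(xD(y)-yD(x)\bigr)\qquad(u\in B').
\]
Choose $u\in\m'$ with $n=\nu(u)$ minimal.
Since $D'(u)\in\m'$ and $D(x),D(y)\in\m$, the right side has $\nu\ge n+2>\nu(zu)$.
By Euler's formula, the left side is $n\cdot zu$ plus terms with $\nu>\nu(zu)$.
For $e=2$ this is seen from
\[
z\,\theta(r+sz)=z\,\theta(r)+f\,\theta(s)+\tfrac12s\,\theta(f).
\]
Hence $n$ vanishes in $k$, and so $n\ge p/e$.

Now $(u_1,u_2)^NB\subset\{\nu\ge nN\}$ for all $N$.
By \eqref{eq:rank} the first ideal has colength $pe'N^2/2+O(N)$.
The second has colength $en^2N^2/2+O(N)$.
Thus $pe'\ge en^2\ge p^2/e$, that is, $p\le ee'\le4$.
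\end{proof}

\begin{defn}
We call $\pi$ a \emph{double plane} if $p$ is odd and $B$ is finite of rank $2$ over a subring $k[[y,z]]$ with $z\in B'$.
Then $B'$ has rank $2$ over $k[[z,Y]]$, so this notion is self-dual.

A system $(x,y,z,w)$ of elements of $B$ is \emph{adapted} if
\[
\m=(x,y,z),\qquad \m'=(w,z,Y),\qquad x^p\in\m'^2,\qquad w\in\m^2.
\]
For such a system, choose series $P,Q$ of order $\ge2$ with $x^p=P(Y,z,w)$ and $w=Q(z,y,x)$, and put
\[
G=x^p-P(y^p,z,Q)\in k[[x,y,z]],\qquad I=(Q_x,Q_y)B.
\]
\end{defn}

The system $(w,z,Y,x^p)$ is then adapted for the dual extension.
Duality exchanges $P$ and $Q$, up to raising coefficients to the $p$-th power.
The duals of $G$ and $I$ are $G'=w^p-Q^p\in k[[w,z,Y]]$, with $P$ substituted for $x^p$, and $I'=(P_w,P_z)B'$.

\begin{prop}\label{prop:adapted}
Suppose that $p\le3$, that neither \textup{(a)} nor \textup{(a$'$)} holds, and that $\pi$ is not a double plane.
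Put $q=5-p$.
Then $B$ and $B'$ are singular and an adapted system exists.
For every adapted system and every choice of $P,Q$, the following statements and their duals hold.
\begin{enumerate}[\upshape(i)]
\item $B=k[[x,y,z]]/(G)$. If $p=3$, then $P$ has $z^2$.
\item $I$ is $\m$-primary, \textup{(b)} holds, and $(D(x),D(y),D(z))=(-Q_y,Q_x,0)$ up to a unit.
\item $P\notin(z^q)+(Y,z,w)^3$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:basis} and Nakayama's lemma, $B/\m'B$ has embedding dimension at least $2$.
It is a quotient of the complete intersection $B/(u_1,u_2)$, of length $pe'\le6$.
An Artinian complete intersection of embedding dimension $d$ has length at least $2^d$.
Hence $e'=2$, and $B/\m'B$ has embedding dimension exactly $2$.
Dually $e=2$.

It follows that the natural map $\iota\colon\m'/\m'^2\to\m/\m^2$ of $3$-dimensional spaces has rank one.
Dually, so does the $p$-th power map $\varphi\colon\m/\m^2\to\m'/\m'^2$.
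Both composites are zero.
Choose $z\notin\ker\iota$ and $y\notin\ker\varphi$.
Then choose $x$ and $w$ so that $z,x$ span $\ker\varphi$ and $Y,w$ span $\ker\iota$.
This system is adapted.

(i) The series $G$ is a multiple of the equation $F$ of $B$.
If $p=2$ or $P$ has $z^2$, then $\ord G=2$, so $G/F$ is a unit.
Otherwise $p=3$, and both $G$ and $G(x,0,0)$ have order $3$.
Then $F(x,0,0)$ has order $2$, so $B$ has rank $2$ over $k[[y,z]]$, contrary to assumption.

(ii) We have
\begin{equation}\label{eq:chain}
G_x=-P_wQ_x,\qquad G_y=-P_wQ_y,\qquad G_z=-P_z-P_wQ_z.
\end{equation}
As the singularity of $B$ is isolated, $I'$ is $\m'$-primary.
Dually $I$ is $\m$-primary.
The derivation $-Q_y\,\partial/\partial x+Q_x\,\partial/\partial y$ kills $Y,z,Q$ and $G$.
It therefore induces a derivation of $B$ over $B'$, whose image generates $I$.

(iii) Give $x,y,z$ the weights $\frac1p,\frac16,\frac1q$.
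All terms of $Y,z,Q$ have weight $\ge\frac13$.
If (iii) failed, all terms of $G$ would have weight $\ge1$, contradicting (R2).
\end{proof}

\subsection{Case of a fixed-point-free derivation}\label{subsec:free}

Assume (a).
By Lemma \ref{lem:basis}, $B=\bigoplus_{i<p}B'z^i$ for some $z\in\m$.
So $z$ can be completed to a minimal set of generators of $\m$ by elements of $\m'$.
If $B$ is smooth, this gives $B=k[[x,z]]$ and $B'=k[[x,z^p]]$, and (a$'$) holds.

Let $B$ be singular, and put $S=k[[x,y,z]]$ and $S'=k[[x,y,z^p]]$.
The surjection $S\to B$ is a direct sum of $p$ copies of $S'\to B'$.
Hence $B'=S'/(F)$ and $B=S/(F)$ for some $F\in S'$.
We may make any change of coordinates that keeps $x$ and $y$ in $S'$.

If $F(x,y,0)$ has nondegenerate quadratic part, (R4) with $t=z^p$ gives $F=xy+\alpha z^{pm}$.
The unit $\alpha\in S'$ is removed by dividing $F$ and $x$ by it.
Otherwise the quadratic part of $F$ is a square.
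We may take it to be $x^2$, or possibly $z^2$ if $p=2$.
Let $C$ be the cubic of (R2), in the other two variables.
We first show that $F$ can be given an initial form $F_0$ from Table \ref{tab:free}.

\emph{Suppose $C$ is a cube.}
This is automatic for odd $p$, because $C\in S'$.
After a linear change, the quadratic part is $X_1^2$ and $C=X_2^3$, for some ordering $X_1,X_2,X_3$ of $x,y,z$.
If $X_3^2\in S'$, add a multiple of $X_3^2$ to $X_1$ so as to remove $X_1X_3^2$ from $F$ when $p$ is odd, and $X_3^4$ when $p=2$.
By (R2), $F$ has one of
\[
X_1X_3^2,\quad X_3^4,\quad X_2X_3^3,\quad X_3^5.
\]
If $M$ is the first that occurs, then $F_0=X_1^2+X_2^3+M$ is an initial form.
The condition $F_0\in S'$ leaves exactly the seven rows of type $E$:
\begin{itemize}
\item $z=X_1$, $p=2$, and $M=X_2X_3^3$ or $X_3^5$;
\item $z=X_2$, $p=3$, and $M=X_3^4$ or $X_3^5$;
\item $z=X_3$, and $(p,M)=(2,X_1z^2)$, $(3,X_2z^3)$ or $(5,z^5)$.
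\end{itemize}

\emph{Suppose $C$ is not a cube}, so $p=2$.
If the quadratic part is $z^2$, we may take $C=x^2y$ or $x^2y+xy^2$.
If it is $x^2$, we may take $C=yz^2$.
By (R5) the surface contains a smooth curve tangent to the $y$-axis.
Subtracting series in $y$ from $x$ and $z$, we get $F(0,y,0)=0$.
Since the singularity is isolated, $F$ has some $xy^m$; take $m\ge2$ minimal.
In the first case, the weights $m-1,1,2m-1$ for $x,y,z^2$ give $F_0=z^2+x^2y+xy^m$.
In the second, the weights $m,1,2m-1$ give $F_0=x^2+yz^2+xy^m$.

We now remove the higher terms by the usual argument for semi-quasihomogeneous equations (cf.\ \cite{Arn74}), carried out inside $S'$.
Scale the weights $d_x,d_y,d_z$ so that $F_0$ has weight $1$.
In every row $d_x+d_y+d_z>1$.
Since $F_0$ has an isolated singularity and $(F_0)_z=0$, the elements $F_0,(F_0)_x,(F_0)_y$ form a regular sequence in $k[x,y,z^p]$.
The top weight of the quotient is
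\[
(3-d_x-d_y)-(d_x+d_y+pd_z)<1.
\]
So the lowest part of $F-F_0$, of weight $d>1$, equals $c_0F_0+c_1(F_0)_x+c_2(F_0)_y$ with homogeneous $c_i\in S'$.
Replacing $F$ by $(1-c_0)F(x-c_1,y-c_2,z)$ increases $d$.
In the limit, $F=F_0$.

Finally, assume (a$'$) with $B'$ singular.
Apply the above to the dual extension and take $p$-th roots.
This gives the presentations in part (3).
The derivation $\Phi_y\,\partial/\partial x-\Phi_x\,\partial/\partial y$ of $B$ kills $B'$.
It fixes exactly the closed point, because $\Phi_x^p,\Phi_y^p$ generate the Jacobian ideal of $B'$.
So (b) holds.
Dually, (a) with $B$ singular implies (b$'$).
This proves parts (1)--(3).

\subsection{Case of type $E$}\label{subsec:E}

In this subsection and the next, assume (b) and (b$'$).
Then $p\le3$ by Proposition \ref{prop:small}.
Also $\pi$ is not a double plane, by Proposition \ref{prop:double} below, whose proof is independent of these two subsections.
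So Proposition \ref{prop:adapted} applies.
It remains to normalize $P,Q$ and to identify the types.

For $p=2$ we first make a preparation.
Here $1,x$ is a basis of $B$ over $k[[y,z]]$, and dually, so we can take
\[
P=P_0(Y,z)+P_1(Y,z)\,w,\qquad Q=Q_0(z,y)+Q_1(z,y)\,x.
\]
Adding a multiple of $z$ to $x$ and a multiple of $Y$ to $w$, we arrange that $P$ has no $z^2$ and $Q$ has no $y^2$.
Equivalently, $x^2\in\m^3$ and $w^2\in\m'^3$.
Let $a,b$ be the coefficients of $zy,yx$ in $Q$, and let $a',b'$ be those of $Yz,zw$ in $P$.
Thus
\[
w\equiv y(az+bx)\pmod{(x,z)^2+\m^3}.
\]
From now on, for $p=2$, we alter $x$ and $w$ only by unit factors and by elements of $\m^2$ and $\m'^2$ respectively.
Such changes of the adapted system keep the preparation, and do not affect which of $a,b,a',b'$ vanish.
The series $G$ has quadratic part $x^2$, and its cubic in the sense of (R2) is
\begin{equation}\label{eq:cubic}
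C=z\,(a'y^2+ab'yz+\gamma z^2).
\end{equation}
If $b'=0$ or $Q$ has no $z^2$, then $\gamma$ is the coefficient of $z^3$ in $P$.

\medskip

Now suppose that $p=3$, or that $p=2$ and $a=a'=0$.
We may add multiples of $x,z$ to $y$, a multiple of $z^2$ to $w$, and, if $p=3$, a multiple of $z$ to $x$.
None of these changes the quadratic part of $P$.
They bring the quadratic part of $Q$ to $y^2+tx$ if $p=3$, and to $tx$ if $p=2$, where $t\in\{y,z\}$.
The term $tx$ cannot be missing, by the dual of Proposition \ref{prop:adapted}(iii).
Normalize $P$ in the dual way.
If $p=2$, then $C\neq0$ shows that $P$ has $z^3$, and dually $Q$ has $y^3$.
So in both characteristics
\[
P=z^q+t'w+\cdots,\qquad Q=y^q+tx+\cdots,\qquad t'\in\{z,Y\},\quad t\in\{y,z\},
\]
where the dots stand for other monomials of degree $\ge3$.
These are the first eight rows of Table \ref{tab:fixed}.

By duality it suffices to find the type of $B$.
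Choose weights giving $x^p$, $z^q$ and $t'y^q$ weight $1$.
Then $y$ has weight between $\frac15$ and $\frac14$, so $Q$ has initial form $y^q$, and $Y$ and $y^q$ have weight $>\frac13$.
Hence $G$ has initial form $x^p-z^q-t'y^q$.
By (R2), $B$ is of type $E_8$ if $t'=Y$.
If $t'=z$, it is of type $E_6$ for $p=3$ and $E_7$ for $p=2$.

For the coindex we compute $\tau$.
By \eqref{eq:chain} the Jacobian ideal of $B$ is $P_wI+(G_z)$, and $G_z,P_w$ is a regular sequence generating $I'B$.
Therefore
\begin{equation}\label{eq:tau}
\tau=p\dim_kB'/I'+\dim_kB/(I,G_z).
\end{equation}

If $t=y$, then $Q_x=Q_y=0$ is a smooth curve in $\Spec k[[x,y,z]]$, on which $x,y\in(z^2)$.
On it $G$ has order $q$.
Since $G_x$ and $G_y$ vanish there, $G_z$ has order $q-1$.
So $\dim B/I=q$ and $\dim B/(I,G_z)=q-1$.

If $t=z$, we claim that $\dim B/I=p(q-1)$ and $\m'\subset I$, whence $G_z\in I$.
For $p=2$ this holds because $I=(z,y^2)$.
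For $p=3$, the curve $Q_x=Q_y=0$ is smooth with parameter $x$.
On it $y\in(x^2)$, and $z\in(x^3)$ because $Q_x$ has no $x^2$.
Hence $Q\in(x^3)$ and $G$ has order $3$ there, which proves the claim.

Dually, $\dim B'/I'$ is $q$ if $t'=z$, and $p(q-1)$ if $t'=Y$.
In the order of Table \ref{tab:fixed}, formula \eqref{eq:tau} gives $\tau=7,10,9,12$ for $p=3$, and $\tau=8,10,10,12$ for $p=2$.
By (R3) the coindices are as listed.

\subsection{Case of type $D$ in characteristic $2$}\label{subsec:D}

Now let $p=2$ and $(a,a')\ne(0,0)$.
Table \ref{tab:fixed} is closed under duality, so we may assume $a'\ne0$.
The cubic \eqref{eq:cubic} is then not a cube, and it has a zero with $z\ne0$.
By (R5) there is a smooth curve $\Gamma\subset\Spec B$ with parameter $z$, on which $x,w\in(z^2)$.
Subtracting series in $z$ from $x,y,w$, we arrange that
\begin{equation}\label{eq:gamma}
x,y,w\text{ vanish on }\Gamma,\quad\text{and hence}\quad Y\mid P_0,\quad y\mid Q_0.
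\end{equation}
Below, $\alpha,\beta$ denote units of $B$ and $\alpha',\beta'$ units of $B'$, which may change from line to line.

\medskip
\emph{Case 1: $a\ne0$.}
Dually, $\Spec B'$ contains a smooth curve with parameter $Y$.
Subtract series in $Y$ from $w,z$, and a series in $y$ from $x$, so that $w,z,x^2$ vanish on it.
This preserves \eqref{eq:gamma}, so now $P_0=\alpha'Yz$ and $Q_0=\alpha zy$.

Write $Q_1=r(y)+cz$ and put $y_1=\alpha y+cx$, so that $w=zy_1+r(y)x$.
Here $r\ne0$ by Proposition \ref{prop:adapted}(ii).
With $m=\ord r$, we have $r(y)x\equiv\beta y_1^mx$ modulo $x^2$.
The system $(x,y_1,z,w)$ satisfies the same conditions on both curves, so $x^2\in\m\cdot(zy_1,w)$.
Absorbing the multiple of $x^2$ and renaming $y_1$ as $y$, we get the first of the relations
\[
w=\alpha zy+\beta y^mx,\qquad x^2=\alpha'Yz+\beta'z^{m'}w.
\]
The dual step gives the second.
It changes $z$ only by a unit factor and a multiple of $w$, so the first keeps its form.
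Now
\[
G=x^2+\alpha'y^2z+\alpha\beta'yz^{m'+1}+\beta\beta'xy^mz^{m'}.
\]
For $m\ge2$ the last term is absorbed in the second.
By rescaling and (R3), $B$ is of type $D_{2m'+2}^{(2-m)^+}$.
The type of $B'$ follows by duality.

\medskip
\emph{Case 2: $a=b=0$.}
By \eqref{eq:gamma} and the dual of Proposition \ref{prop:adapted}(iii), the quadratic part of $Q$ is $zx$.
By the dual of \eqref{eq:cubic}, $Q$ has $y^3$.
By (R5) there is a smooth curve $\Gamma_1\subset\Spec B$ with parameter $y$ on which $x,z\in(y^2)$.
On it $w$ has order $3$, so $Y$ and $w$ generate $k[[y^2,y^3]]$.
Subtracting a series in $Y,w$ from $z$ and a series in $y$ from $x$, we make $x,z$ vanish on $\Gamma_1$.

The only possible monomials of $Q$ outside $(y^3,zx,yz^2)$ are $y^2x$ and $y^2z$.
Remove the first by adding a constant multiple of $x$ to $y$.
Then remove the second by adding a constant multiple of $Yz$ to $w$.
Now $w=\alpha y^3+z(\beta x+cyz)$ with $c\in B$, and we take $\beta x+cyz$ as the new $x$.
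All these changes preserve the vanishing conditions on $\Gamma$ and $\Gamma_1$.

On $\Gamma_1$ we have $P_0(y^2,0)+P_1(y^2,0)\,w=0$.
As $w$ has odd order there, $z$ divides $P_0$ and $P_1$.
Together with \eqref{eq:gamma} this gives
\[
w=\alpha y^3+zx,\qquad x^2=\alpha'Yz+\beta'z^mw,
\]
where the last term is present because $I'$ is $\m'$-primary.
In $G$, the term in $y^3z^m$ is absorbed in the term in $y^2z$.
Rescaling turns $G$ and $G'$ into
\[
x^2+y^2z+xz^{m+1},\qquad w^2+Y^3+Yz^3+wz^{m+2}.
\]
The first is $D_{2m+3}^{1/2}$.
The second is of type $E_7$.
Its Tjurina ideal is
\[
(w^2,\,Y^2+z^3)+z^2\cdot(z^m,\,Y+mwz^{m-1}),
\]
of colength $8+2\min\{m,3\}$.
So $B'$ is $E_7^{(3-m)^+}$.

\medskip
\emph{Case 3: $a=0$ and $b\ne0$.}
The quadratic part of $Q$ is $x(by+cz)$.
Apply (R4) to $Q$ with parameter $z$, and subtract the resulting series in $z$ from $w$.
This gives $w=xy$, and hence $w^2=YP$.
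From here on we change only $z$, and we no longer require \eqref{eq:gamma}.

Give $Y,z,w$ the weights $2,2,3$.
After replacing $z$ by a linear combination of $z$ and $Y$, the initial form of $P$ is $Yz$.
If $YM$ is another term of $P$, replacing $z$ by $z+M$ removes it and creates only terms of larger weight.
Rewriting these by $w^2=YP$ does not lower their weight.
In the limit
\[
w=xy,\qquad x^2=Yz+r_0(z)+r_1(z)\,w.
\]
Since $I$ and $I'$ have finite colength, $r_0$ and $r_1$ are nonzero.
Let $n$ and $m$ be their orders.
Then $G'=w^2+Y^2z+Yr_0+wYr_1$, and for $m\ge n$ the last term is absorbed in the third.
By rescaling, $B'$ is $D_{2n}^{(n-m)^+}$.

As $a'\neq0$, the surface $\Spec B$ still contains a smooth curve $x=\xi(z)$, $y=\eta(z)$.
Thus $r_0=\xi^2+z\eta^2+r_1\xi\eta$, and so $n=\min\{2\ord\xi,\ 2\ord\eta+1\}$.
Translating this curve to the $z$-axis turns $G$ into
\[
x^2+y^2z+r_1\,(xy+\xi y+\eta x).
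\]
If $n$ is even, substitute $y+(\eta/\xi)x$ for $y$.
If $n$ is odd, substitute $x+(\xi/\eta)y$ for $x$.
This removes $\eta x$, respectively $\xi y$, and multiplies $x^2$, respectively $y^2z$, by a unit.
By rescaling and (R3), $B$ is $D_{n+2m}^{n/2}$ in both cases.

This completes part (4).

\subsection{Non-Cartier case}\label{subsec:nonCartier}

\begin{prop}\label{prop:double}
Suppose $\pi$ is a double plane and neither \textup{(a)} nor \textup{(a$'$)} holds.
Then \textup{(c)} holds, and $\pi$ is as in Theorem \ref{thm:main}(5) with $l=2$.
\end{prop}
\begin{proof}
Put $R=k[[y,z]]$ and $R'=k[[Y,z]]$.
Then $B=R[x]$ with $x^2\in R$ squarefree.
Write $x^2=fg$, where $f\in R'$ and no prime factor of $g$ is associated to an element of $R'$.
The $p$-th power of each prime factor of $g$ is then prime in $R'$, so $fg^p$ is squarefree in $R'$.
Put $w=xg^{(p-1)/2}$.
Both $w^2=fg^p$ and $w^p$ lie in $K'$, so $w\in B'$.
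As $R'[w]$ is normal and of rank $2$ over $R'$, it equals $B'$.
Duality replaces $(f,g)$ by $(g^p,f)$.

If $g$ is a unit, then $B=B'[y]$ and (a) holds.
So $g$ is not a unit, and dually neither is $f$.
Writing $\ord$ and $\ord'$ for the orders in $R$ and $R'$, we get from (R2)
\[
\ord f+\ord g\le3,\qquad \ord'f+\ord'g^p\le3.
\]

Suppose $\ord f=1$.
Then we may take $z=f$.
As $g^p\in k[[Y,z^p]]$ and $\ord'g^p\le2$, the series $g(y,0)$ has order $1$ or $2$.
In the first case take $y=g$.
In the second, Weierstrass preparation and completing the square give $g=y^2+z^m$, after absorbing square roots of units into $x$ and $y$.
These are the first two rows of Table \ref{tab:nonCartier}.
Dually, $\ord'g^p=1$ gives the first or the third row.

Otherwise $\ord f=\ord'g^p=2$ and $\ord'f=\ord g=1$.
Up to units, this means
\[
f=\alpha y^p+z^2,\qquad g=\beta y^2+z,\qquad \alpha\in R'^*,\quad\beta\in R^*.
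\]
If $p\ge5$, the weights $\frac12,\frac13,\frac16$ for $x,z,y$ contradict (R2).
So $p=3$.
In the coordinates $\beta^2\alpha^{-1}y\in R$ and $\beta^3\alpha^{-2}z\in R'$, the series $f$ and $g$ are unit multiples of $y^3+z^2$ and $y^2+z$.
Absorbing the units into $x$ gives the last row.
Here $B$ is of type $E_7$ by (R2), and
\[
\tau=\dim_kR/(yf,\ zf,\ y^2(y-z))=7.
\]
So $B$ is $E_7^1$, and so is $B'$ by symmetry.

In every row, the derivation with $(D(x),D(y),D(z))=(fg_y,2x,0)$ has as its divisor the curve $x=f=0$.
The ideal $(x,f)$ is not principal, since neither generator divides the other, and $2(D)=\divisor f$.
Hence $l=2$.
\end{proof}

Now assume (c).
If $p\le3$, then $\pi$ is a double plane by Proposition \ref{prop:adapted}(ii), and we are done.
Let $p\ge5$.
We show that $\pi$ is a double plane or is given by the first row of Table \ref{tab:nonCartier}.
Both conclusions are self-dual.

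By Lemma \ref{lem:form} we can scale $D$ so that $(D)=-\pi^*(D')$.
Let $\rho$ be an $l$-th root of an element of $K'$ with divisor $l\,(D')$.
Let $\bar B\supset\bar B'$ be the normalizations of $B$ and $B'$ in $K(\rho)$ and $K'(\rho)$.
Since $[(D)]$ and $[(D')]$ have order $l$, prime to $p$, these are $\mu_l$-coverings, \'etale outside the closed points.
A $2$-form with divisor $0$ on $B$ or $B'$ pulls back to a form with divisor $0$ that is regular on a resolution.
So $\bar B$ and $\bar B'$ are smooth or RDPs, by (R1).

The group $\mu_l$ acts trivially on the residue field, so a unit that is an eigenvector is invariant.
Comparing with the pulled-back form, we see that a $2$-form with divisor $0$ that is an eigenvector is also invariant.

Extend $D$ and $D'$ to the coverings.
Then $\rho D$ and $\rho^{-1}D'$ have divisor $0$, and are eigenvectors for faithful characters.
By Proposition \ref{prop:small}, one of them has no fixed point.
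By duality we may assume it is $\rho D$.
Choose an eigenvector $t$ in the maximal ideal of $\bar B$ such that $\rho D(t)$ is a unit.
That unit is invariant, so the character $\chi$ of $t$ is faithful.
As $\mu_l$ is linearly reductive, the other coordinates and the equation chosen at the start of Section \ref{subsec:free} can also be taken to be eigenvectors.

If $\bar B$ is smooth, then $\bar B=k[[s,t]]$ and $\bar B'=k[[s,t^p]]$.
Since $ds\wedge dt$ is invariant, $s$ has character $\chi^{-1}$.
Taking invariants gives the first row of Table \ref{tab:nonCartier}, with
\[
x=st,\qquad y=t^l,\qquad z=s^l,\qquad w=st^p.
\]

Otherwise $\bar B=k[[s_1,s_2,t]]/(F)$ with $s_i\in\bar B'$ and $F\in k[[s_1,s_2,t^p]]$.
Let $\chi_1,\chi_2,\psi$ be the characters of $s_1,s_2,F$.
Invariance of the residue form says that
\[
\psi=\chi_1\chi_2\chi.
\]
In particular $F$ does not have $s_1s_2$.
Suppose its quadratic part is a single square, say $s_1^2$.
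Then (R2) forces $p=5$, and $F$ has $s_2^3$ and $t^5$.
This gives $\psi^{30}=(\chi_1\chi_2\chi)^{30}=\psi^{15+10+6}$.
Hence $\chi^5=\psi=1$, which is impossible because $1<l\mid4$.

So $F$ has both $s_1^2$ and $s_2^2$.
Then $\psi^2=\psi^2\chi^2$, so $l=2$ and $\psi=1$.
Exactly one of $\chi_1,\chi_2$ is trivial, say $\chi_1$, and then $s_1\in B'$.
The ring $\bar B$ has rank $2$ over $k[[t,s_1]]$, so $B$ has rank $2$ over $k[[t^2,s_1]]$.
Thus $\pi$ is a double plane, and Proposition \ref{prop:double} applies.
This proves part (5), and with it Theorem \ref{thm:main}. \qed

\begin{thebibliography}{LMM21}

\bibitem[Arn74]{Arn74}
V.~I. Arnold, \emph{Normal forms of functions in neighbourhoods of degenerate critical points}, Russian Math. Surveys \textbf{29} (1974), no.~2, 10--50.

\bibitem[Art77]{Art77}
M.~Artin, \emph{Coverings of the rational double points in characteristic $p$}, Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 11--22.

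\bibitem[Gan82]{Gan82}
R.~Ganong, \emph{Plane Frobenius sandwiches}, Proc. Amer. Math. Soc. \textbf{84} (1982), 474--478.

\bibitem[GK90]{GK90}
G.-M. Greuel and H.~Kr\"oning, \emph{Simple singularities in positive characteristic}, Math. Z. \textbf{203} (1990), 339--354.

\bibitem[Hir26]{Hir26}
Y.~Hiroi, \emph{Quotients by $(p-1)/p$-klt foliations on surfaces}, arXiv:2602.20703.

\bibitem[Lip69]{Lip69}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[LMM21]{LMM21}
C.~Liedtke, G.~Martin, and Y.~Matsumoto, \emph{Torsors over the rational double points in characteristic $p$}, arXiv:2110.03650.

\bibitem[Mat22]{Mat22}
Y.~Matsumoto, \emph{Purely inseparable coverings of rational double points in positive characteristic}, J. Singul. \textbf{24} (2022), 79--95; arXiv:2003.10344.

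\bibitem[Mat23a]{Mat23a}
Y.~Matsumoto, \emph{On $\mu_n$-actions on K3 surfaces in positive characteristic}, Nagoya Math. J. \textbf{249} (2023); arXiv:1710.07158.

\bibitem[Mat23b]{Mat23b}
Y.~Matsumoto, \emph{$\mu_p$- and $\alpha_p$-actions on K3 surfaces in characteristic $p$}, J. Algebraic Geom. \textbf{32} (2023), 271--322.

\bibitem[Mat23c]{Mat23c}
Y.~Matsumoto, \emph{Inseparable maps on $W_n$-valued local cohomology groups of nontaut rational double points and the height of K3 surfaces}, J. Commut. Algebra \textbf{15} (2023).

\bibitem[Pos23]{Pos23}
Q.~Posva, \emph{On the singularities of quotients by $1$-foliations}, arXiv:2311.16694.

\bibitem[RS76]{RS76}
A.~N. Rudakov and I.~R. Shafarevich, \emph{Inseparable morphisms of algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 1269--1307.

\end{thebibliography}

\end{document}
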